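\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newcommand{\AP}{\mathit{AP}}
\newcommand{\Nom}{\mathit{Nom}}
\newcommand{\Prog}{\mathit{Prog}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tpl}[1]{\langle #1\rangle}

\begin{document}

\title{Enriched $\mu$-Calculi and Robust Properties of Finite Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Module checking asks whether an open system meets its specification however the environment prunes its transitions. It coincides with model checking for \emph{robust} properties, those preserved under pruning. We study whether the enriched $\mu$-calculi express all the robust properties of finite systems. We prove that a property of finite Kripke structures is definable in the universal fragment of the $\mu$-calculus with inverse programs and nominals if and only if it is robust, invariant under two-way bisimulation, and definable in monadic (or guarded) second-order logic. The same holds without nominals and, for ordinary bisimulation, without inverse programs. When inverse programs are combined with graded modalities the result fails, and so does the Janin--Walukiewicz theorem on finite structures. Our main tool is a structure theorem for infinite constraint templates. It also shows that every $\omega$-categorical constraint satisfaction problem with totally symmetric polymorphisms of all arities, and in particular with a semilattice polymorphism, is solvable in polynomial time. This removes the growth hypothesis from a theorem of Bodirsky, Macpherson, and Thapper.
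\end{abstract}

\maketitle

\section{Introduction}

\emph{Model checking} asks whether a system, given as a Kripke structure, satisfies a temporal formula. For an \emph{open} system this is not enough, because the environment may withhold some of the transitions. \emph{Module checking} \cite{KVW01} therefore requires the formula to survive every such pruning. The requirement is costly: for CTL it turns a polynomial problem into an \textsc{Exptime}-complete one.

The cost disappears for \emph{universal} formulas, which only speak about all successors or all predecessors of a state. As an example, take a server whose clients decide which requests to send, and the formula
\[
\nu x.\bigl((\neg\mathit{grant}\vee\mu y.(\mathit{request}\vee[a^-]y))\wedge[a]x\bigr).
\]
It says that one cannot go backwards forever from a reachable grant without meeting a request. If it holds when the clients use all their options, then it holds when they use fewer. We call a property \emph{robust} if it is preserved under pruning. These are the properties for which checking the closed system settles the open one, so it is natural to ask for a language that expresses all of them.

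The candidates are the \emph{enriched $\mu$-calculi}, which add inverse programs, nominals, and graded modalities to the $\mu$-calculus. Satisfiability is undecidable with all three constructs \cite{BP04} and \textsc{Exptime}-complete with any two \cite{SV01,BLMV08}. Ferrante, Murano, and Parente \cite{FMP08} studied the module checking problem for these logics. Their results say what verification costs. Our question is what it can express.

The usual yardstick is monadic second-order logic (MSO). Janin and Walukiewicz \cite{JW96} showed that the $\mu$-calculus is the bisimulation-invariant part of MSO, and D'Agostino and Hollenberg \cite{DH00} characterized its universal fragment. These theorems assume invariance on all structures, finite or not. Invariance on finite structures is a weaker assumption, and the finite version of the Janin--Walukiewicz theorem was proved only in 2025, by Colcombet, Doumane, and Kuperberg \cite{CDK25}. Their proof copies states and redistributes incoming transitions among the copies, which is exactly what an inverse program can detect. Inverse programs also destroy the finite model property \cite{Var98,Boj02}. For two-way bisimulation on finite structures, a characterization is known for first-order logic \cite{Ott04}. To our knowledge, there was none for MSO.

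In this paper we answer the question for robust properties, for all four calculi with inverse programs. Without graded modalities the answer is positive (Theorem~\ref{thm:main}). A robust, two-way bisimulation-invariant property of finite structures that is definable in MSO, or even in guarded second-order logic (GSO), is definable by a universal formula with inverse programs. Nominals may be present, and the same proof covers the two ungraded calculi without inverse programs. In particular, every such property can be checked in polynomial time, although MSO defines complete problems for every level of the polynomial hierarchy.

With both inverse programs and graded modalities the answer is negative (Theorem~\ref{thm:neg}). We give a robust MSO property that is invariant under graded two-way bisimulation and is not definable in the Fully enriched $\mu$-calculus. Thus the Janin--Walukiewicz theorem is false on finite structures for the two calculi that combine these constructs.

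The positive result is proved through constraint satisfaction. By a theorem of Bodirsky, Kn\"auer, and Rudolph \cite{BKR21}, our properties are described by homomorphisms into infinite, highly symmetric graphs. The heart of the paper is Theorem~\ref{thm:cycles}: once every vertex of an instance is confined to a minimal definable set, \emph{the only obstructions to a homomorphism are single edges and cycles}. From this we derive a parity game, and from the game a formula.

Several ideas come from earlier work. The plan of adding a maximal annotation and then testing only paths is that of \cite{CDK25}. Our minimal sets play the role of the orbits in the cores of \cite{Bod07}. Passing from a tree with bounded ranks to a finite graph follows \cite{Boj02}. The new ingredients are Lemma~\ref{lem:turn} and the gluing argument of Theorem~\ref{thm:cycles}.

The same theorem has a consequence outside verification. On a finite domain, totally symmetric polymorphisms of all arities make a constraint satisfaction problem tractable \cite{FV98,DP99}. Bodirsky, Macpherson, and Thapper \cite{BMT13} extended this to $\omega$-categorical structures whose number of orbits of $n$-element sets grows subexponentially. We prove it for all $\omega$-categorical structures (Theorem~\ref{thm:csp}).

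We do not settle the two-way Janin--Walukiewicz question for properties that are not robust, and we do not treat graded modalities without inverse programs.

The paper proceeds as follows. Section~\ref{sec:prelim} fixes the logics, Section~\ref{sec:robust} defines robust properties, and Section~\ref{sec:templates} introduces templates. Sections~\ref{sec:cycles} and~\ref{sec:main} contain the positive results and Section~\ref{sec:neg} the negative one. Section~\ref{sec:csp} gives the application to constraint satisfaction.

\section{Preliminaries}\label{sec:prelim}

We briefly fix notation, and refer to \cite{BLMV08} for the enriched calculi and to \cite{GTW02} for automata and parity games.

\subsection{Enriched $\mu$-Calculi}
Let $\AP$, $\Nom$, and $\Prog$ be finite sets of propositions, nominals, and atomic programs. Put $\Prog^\pm=\Prog\cup\{a^-\mid a\in\Prog\}$. A \emph{Kripke structure} $K=\tpl{W,E,\ell}$ consists of a set $W$ of states, a relation $E_a\subseteq W\times W$ for each $a\in\Prog$, and a label $\ell(w)\subseteq\AP\cup\Nom$ for each state. Each nominal occurs in the label of exactly one state. We let $E_{a^-}$ be the converse of $E_a$. \emph{All Kripke structures in this paper are finite.}

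The formulas of the \emph{Fully enriched $\mu$-calculus} are built from $\mathbf{true}$, $\mathbf{false}$, variables, and literals over $\AP\cup\Nom$. The connectives are $\wedge$, $\vee$, the fixpoint operators $\mu$ and $\nu$, and the modalities $\tpl{n,\alpha}$ and $[n,\alpha]$ for $n\ge0$ and $\alpha\in\Prog^\pm$. The formula $\tpl{n,\alpha}\varphi$ says that more than $n$ of the $\alpha$-successors satisfy $\varphi$, and $[n,\alpha]\varphi$ says that at most $n$ of them do not. We write $[\alpha]$ for $[0,\alpha]$. A fragment is called \emph{full} if it has inverse programs, \emph{hybrid} if it has nominals, and \emph{graded} if it allows $n>0$.

Throughout, $D$ stands for either $\Prog$ or $\Prog^\pm$. A sentence is \emph{$D$-universal} if its only modalities are $[\alpha]$ with $\alpha\in D$. The two choices of $D$, with $\Nom$ empty or not, give the universal fragments of the propositional, hybrid, full, and full hybrid $\mu$-calculus.

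\subsection{Simulations and Second-Order Properties}
A \emph{$D$-simulation} from $K$ to $K'$ is a relation $Z\subseteq W\times W'$ such that, whenever $(u,u')\in Z$,
\begin{itemize}
\item $\ell(u)=\ell'(u')$, and
\item for each $\alpha\in D$ and each $\alpha$-successor $v$ of $u$, some $\alpha$-successor $v'$ of $u'$ has $(v,v')\in Z$.
\end{itemize}
We write $(K,w)\preceq_D(K',w')$ if some $D$-simulation contains $(w,w')$. A \emph{$D$-bisimulation} is a $D$-simulation whose converse is also one. For $D=\Prog^\pm$ we speak of \emph{two-way} simulations and bisimulations.

A \emph{property} is an isomorphism-closed class of pairs $(K,w)$ with $w$ a state of $K$. It is \emph{closed under $D$-simulation} if it contains $(K,w)$ whenever it contains some $(K',w')$ with $(K,w)\preceq_D(K',w')$. On Kripke structures, GSO \cite{GHO02} is MSO extended with quantifiers over sets of transitions. We use two standard facts. Every Fully enriched sentence defines an MSO property, and every $D$-universal sentence defines a property closed under $D$-simulation.

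\section{Robust Properties of Finite Modules}\label{sec:robust}

A \emph{module} is a Kripke structure in which some states belong to the environment, and the environment may disable transitions leaving those states. We want properties that survive the environment in every module, whichever states it controls.

A \emph{pruning} of $K$ is a structure obtained from $K$ by deleting transitions. A property $\C$ is \emph{robust} if $(K,w)\in\C$ implies $(K',w)\in\C$ for each pruning $K'$ of $K$. Unlike \cite{KVW01,FMP08}, we allow the environment to disable all the transitions leaving a state. Corollary~\ref{cor:total} deals with environments that may not do so.

\begin{lemma}\label{lem:sim}
A property is robust and invariant under $D$-bisimulation iff it is closed under $D$-simulation.
\end{lemma}

\begin{proof}
The identity is a simulation from a pruning of $K$ to $K$, which gives the ``if'' direction.

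For the converse, let $\C$ be robust and invariant. Let $(K',w')\in\C$, and let $Z\ni(w,w')$ be a $D$-simulation from $K$ to $K'$. Form the disjoint union of $Z$ and $W'$, and identify $(u,u')$ with $u'$ whenever $u'$ carries a nominal. For such a $u'$ there is at most one such pair. Let $\pi$ send $(u,u')$ to $u'$ and fix $W'$.

Define $K_1$ on this set by labeling $x$ with $\ell'(\pi x)$, and by putting an $a$-transition from $x$ to $y$ iff $(\pi x,\pi y)\in E'_a$. Then $K_1$ is a Kripke structure and $\pi$ is a two-way bisimulation. Hence $(K_1,(w,w'))\in\C$.

Prune $K_1$ by keeping an $a$-transition only if it leads from some $(u,u')\in Z$ to some $(v,v')\in Z$ with $(u,v)\in E_a$. Since $Z$ is a $D$-simulation, the pairs $((u,u'),u)$ form a $D$-bisimulation between this pruning and $K$. Thus $(K,w)\in\C$.
\end{proof}

\section{Templates}\label{sec:templates}

\subsection{Graphs and Templates}
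Fix a finite set $\Sigma$ of colors. A \emph{graph}, finite or infinite, has vertices, each with one color, and \emph{edges}, which are triples $(u,a,v)$ with $a\in\Prog$. Such an edge gives two \emph{steps}: an $a$-step from $u$ to $v$ and an $a^-$-step from $v$ to $u$. A \emph{walk} is a sequence of consecutive steps. A \emph{homomorphism} preserves colors and edges, and $G\to B$ means that one exists from $G$ to $B$.

Let $B$ be a graph. A relation on $B$ is \emph{definable} if it is empty or has the form
\[
\{(h(s_1),\dots,h(s_k))\mid h\text{ a homomorphism from }F\text{ to }B\}
\]
for a finite graph $F$ and vertices $s_1,\dots,s_k$ of $F$. We write $RR'$ for ``first $R$, then $R'$'' and $R^-$ for the converse of $R$. If $R$ and $R'$ are definable binary relations, then so are $RR'$ and $R^-$, and the two projections of $R$ and the set $\{b\mid(b,b)\in R\}$ are definable too. This follows by gluing or identifying vertices of the defining graphs.

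A \emph{finite support} of a finite graph $G$ in $B$ assigns to each vertex $v$ a finite nonempty set $X_v$ of vertices of $B$, all of the color of $v$, subject to one condition. For every $\alpha$-step of $G$ from $u$ to $v$, each element of $X_u$ has an $\alpha$-step to an element of $X_v$. This is arc consistency with finite domains.

We call $B$ a \emph{template} if
\begin{itemize}
\item[(T1)] it has finitely many definable binary relations, and
\item[(T2)] $G\to B$ holds for every finite graph $G$ that has a finite support in $B$.
\end{itemize}
For example, $(\mathbb{Q},<)$ is a template. Finiteness of the support matters here: a directed cycle satisfies the condition with $X_v=\mathbb{Q}$, but it has no homomorphism to $(\mathbb{Q},<)$.

Recall that an at most countable structure is \emph{$\omega$-categorical} if its automorphism group has finitely many orbits on $k$-tuples, for every $k$. Definable relations are unions of orbits, so an $\omega$-categorical graph satisfies (T1). We obtain templates from the following result.

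\begin{proposition}[\cite{BKR21}]\label{prop:bkr}
Let $\G$ be a GSO-definable class of finite structures over a finite relational signature, such that $H\to H'\in\G$ implies $H\in\G$. Then there are finitely many $\omega$-categorical structures $B_1,\dots,B_m$ such that a finite structure $H$ is in $\G$ iff $H\to B_i$ for some $i$.
\end{proposition}

\subsection{Sorts}
Fix a template $B$ until the end of Section~\ref{sec:cycles}. By (T1), $B$ has finitely many definable subsets. A \emph{sort} is a minimal nonempty definable subset. All elements of a sort have the same color.

If $S$ and $S'$ are sorts and $R\subseteq S\times S'$ is nonempty and definable, then minimality gives
\begin{equation}\label{eq:full}
\text{the projections of $R$ are $S$ and $S'$, and hence }\id_S\subseteq RR^-.
\end{equation}

A \emph{sorted graph} is a graph in which each vertex $v$ is given a sort $\lambda(v)$ of its color. A \emph{solution} is a homomorphism $h$ to $B$ with $h(v)\in\lambda(v)$ for all $v$. A sorted graph is \emph{satisfiable} if it has a solution.

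\begin{lemma}\label{lem:sorts}
Let $G$ be a finite graph.
\begin{enumerate}
\item If $G\to B$, then $G$ can be sorted so that it is satisfiable.
\item If $G$ is sorted, then the values taken by its solutions on any tuple of vertices form a definable relation. If moreover $G$ is satisfiable, then each element of $\lambda(v)$ is the value of $v$ in some solution.
\item If $G$ is sorted and has a finite support with $X_v\subseteq\lambda(v)$ for all $v$, then it is satisfiable.
\end{enumerate}
\end{lemma}

\begin{proof}
For each sort $S$, fix a finite graph $F_S$ and a vertex of it that define $S$. The requirement $h(v)\in S$ is expressed by attaching a fresh copy of $F_S$ at $v$. This gives the first claim of (2), and the second follows by minimality.

For (1), choose the sorts one vertex at a time. The values of the next vertex, under the homomorphisms that respect the earlier choices, form a nonempty definable set. This set contains a sort.

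For (3), choose for each $v$ and each $b\in X_v$ a homomorphism of the copy of $F_{\lambda(v)}$ that sends $v$ to $b$. Assign to each new vertex the set of its images under these maps. This is a finite support of the enlarged graph, so (T2) applies.
\end{proof}

\begin{lemma}\label{lem:loop}
Let $S$ be a sort and let $R\subseteq S\times S$ be definable. If $R$ has a cycle $b_0\,R\,b_1\,R\cdots R\,b_n=b_0$ with $n\geq1$, then $R$ is reflexive on $S$.
\end{lemma}

\begin{proof}
Let $R$ be defined by a graph $F$ with vertices $s,t$. For $i<n$, let $h_i$ be a homomorphism that sends $(s,t)$ to $(b_i,b_{i+1})$. The sets $X_v=\{h_i(v)\mid i<n\}$ satisfy $X_s=X_t$. They therefore form a finite support of the graph obtained from $F$ by identifying $s$ and $t$. By (T2), the definable set $\{b\mid(b,b)\in R\}$ is nonempty, so it equals $S$.
\end{proof}

A relation $N$ is \emph{bad} if it is a nonempty definable subset of $S\times S$, for a sort $S$, and is not reflexive on $S$. By Lemma~\ref{lem:loop}, no positive power of a bad relation contains a pair $(b,b)$.

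In a sorted graph, the \emph{relation} of an $\alpha$-step from $u$ to $v$ is the set of pairs in $\lambda(u)\times\lambda(v)$ that are joined by an $\alpha$-step of $B$. The relation of a walk is the composition of the relations of its steps, and the empty walk at $v$ has relation $\id_{\lambda(v)}$. All these relations are definable. A sorted graph is \emph{proper} if each of its steps has a nonempty relation. By \eqref{eq:full}, each of its walks then has one too.

\section{Reducing Templates to Cycles}\label{sec:cycles}

In this section we show that a proper finite sorted graph can be unsatisfiable only because of a cycle. In a minimal counterexample, deleting any edge leaves a satisfiable graph. We chain solutions of these smaller graphs so that each supplies the edge that its neighbor lacks. The difficulty is to close the chain after finitely many links. The next lemma does this, using the freedom to traverse a link in either direction.

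\begin{lemma}\label{lem:turn}
Let $S$ be a sort and let $P,Q\subseteq S\times S$ be nonempty and definable. There is a finite nonempty $X\subseteq S$ in which every element has a $(P\cup P^-)$-neighbor in $X$ and a $(Q\cup Q^-)$-neighbor in $X$.
\end{lemma}

\begin{proof}
Write $P^\pm$ for either $P$ or $P^-$, and similarly for $Q$. Let $M$ be the semigroup of relations generated by the four products $Q^\pm P^\pm$. It is finite by (T1). Take an idempotent $e$ in the minimal ideal of $M$. By a standard fact on finite semigroups, $eMe$ is a group with identity $e$. Put
\[
Y=e^-PeQ\qquad\text{and}\qquad U=YPY^-.
\]
The converse $e^-$ is a product of factors $P^\pm Q^\pm$. Hence $s=Q^-e^-P^-$ belongs to $M$, and $Y^-=se$. It follows that
\[
U=e^-P\cdot(e\,QP\,s\,e)\qquad\text{and}\qquad U^-=YP^-Y^-=e^-P\cdot(e\,QP^-\,s\,e).
\]
Both factors in parentheses lie in the finite group $eMe$. Let $g\in eMe$ be the element that takes the first to the second by right multiplication, and let $k\ge1$ satisfy $g^k=e$. Then
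\[
Ug=U^-\qquad\text{and}\qquad Ug^k=U.
\]

By \eqref{eq:full}, both projections of $g$ and of $U$ equal $S$. We can thus choose elements $y_0\,g\,y_1\,g\cdots g\,y_k$ and, for each $j<k$, an element $x_j$ with $x_j\,U\,y_j$. The first equation gives $y_{j+1}\,U\,x_j$, and the second gives $x_0\,U\,y_k$. So
\[
y_k\;U\;x_{k-1}\;U\;y_{k-1}\;U\cdots U\;y_1\;U\;x_0\;U\;y_k
\]
is a cycle, and $U$ is reflexive by Lemma~\ref{lem:loop}.

Fix $b\in S$. The relation $U$ is an alternating product $P^\pm Q^\pm\cdots Q^\pm P^\pm$. Hence there is a finite sequence from $b$ to $b$ whose links alternate between $P^\pm$ and $Q^\pm$, the first and the last being $P^\pm$. Exchanging the roles of $P$ and $Q$ gives such a sequence whose first and last links are $Q^\pm$. Let $X$ consist of the elements of the two sequences. Each inner element has both kinds of neighbor in its own sequence, and $b$ gets one kind from each.
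\end{proof}

\begin{theorem}\label{thm:cycles}
A finite sorted graph is satisfiable iff it is proper and none of its closed walks has a bad relation.
\end{theorem}

\begin{proof}
If $h$ is a solution, then the graph is proper and the relation of a closed walk at $v$ contains $(h(v),h(v))$. This gives one direction.

For the other, let $G$ be a counterexample with the least total number of vertices and edges. Every smaller subgraph of $G$ is satisfiable. Viewing $G$ as an undirected multigraph, we observe the following.
\begin{itemize}
\item $G$ is connected.
\item $G$ has no loop. The relation of a loop is reflexive, so the loop constrains nothing.
\item $G$ has no cut vertex. By Lemma~\ref{lem:sorts}(2), the two sides would have solutions that agree on it.
\item $G$ is not a single vertex, a single edge, or a cycle, since these are satisfiable by hypothesis.
\end{itemize}
So $G$ contains a cycle with an ear. That is, there are distinct vertices $v,v'$ joined by three paths $\pi_1,\pi_2,\pi_3$ that share no edge and no inner vertex. Writing $\pi^-$ for the reverse of $\pi$, consider the closed walks
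\[
\pi_1\pi_2^-\pi_3\pi_1^-\qquad\text{and}\qquad\pi_2\pi_1^-\pi_3\pi_2^-
\]
at $v$. In each of them, consecutive steps use different edges. The first walk begins and ends with the first edge of $\pi_1$, and the second with the first edge of $\pi_2$.

Let $v=v_0,f_1,v_1,\dots,f_n,v_n=v$ list the vertices and edges of one of these walks. A \emph{necklace} for the walk is a sequence $h_1,\dots,h_n$, where $h_i$ is a solution of $G-f_i$ and $h_i(v_i)=h_{i+1}(v_i)$ for $i<n$. Its \emph{ends} are the pair $(h_1(v),h_n(v))$. The set of all ends is the composition of the relations
\[
\{(h(v_{i-1}),h(v_i))\mid h\text{ a solution of }G-f_i\},\qquad i=1,\dots,n.
\]
These are nonempty, and they are definable by Lemma~\ref{lem:sorts}(2). By \eqref{eq:full}, their composition is a nonempty definable relation on $\lambda(v)$. Call it $P$ for the first walk and $Q$ for the second.

Let $X$ be the set given by Lemma~\ref{lem:turn}. For each pair in $P\cap X^2$, select a necklace for the first walk with those ends. Do the same for $Q\cap X^2$ and the second walk. For each vertex $u$ of $G$, let $X_u$ be the set of values $h(u)$, where $h$ ranges over the members of the selected necklaces. These sets are finite and nonempty, and $X_u\subseteq\lambda(u)$. We claim that they form a support of $G$.

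Let $f$ be an edge at $u$, and let $b=h_i(u)$ for a member $h_i$ of a selected necklace. It suffices to find a member $h$ of a selected necklace that has $h(u)=b$ and omits an edge other than $f$. Its value at the other end of $f$ is then the required neighbor of $b$.

If $f\neq f_i$, take $h=h_i$. Otherwise $u$ is $v_{i-1}$ or $v_i$. If $u=v_i$ and $i<n$, take $h_{i+1}$. If $u=v_{i-1}$ and $i>1$, take $h_{i-1}$. In the remaining case $u=v$, the element $b$ lies in $X$, and $f$ is the first and last edge of the walk. By the choice of $X$, the element $b$ is also an end of a selected necklace for the other walk. The first or the last member of that necklace sends $v$ to $b$, and it omits the first edge of the other walk, which differs from $f$.

This proves the claim. By Lemma~\ref{lem:sorts}(3), $G$ is satisfiable, a contradiction.
\end{proof}

We next express the absence of bad closed walks by ranks. Let $\mathit{Rel}$ be the finite set of definable binary relations and $\mathit{Bad}$ the set of bad ones. We define a sorted graph $B^*$. Its vertices of sort $S$ are the pairs $(S,r)$, where $r:\mathit{Bad}\times\mathit{Rel}\to\mathbb{Q}$ satisfies
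\begin{equation}\label{eq:strict}
r(N,\id_S)>r(N,N)\quad\text{for every bad }N\subseteq S\times S.
\end{equation}
There is an $a$-edge from $(S,r)$ to $(S',r')$ iff the relation $\rho$ of an $a$-step from sort $S$ to sort $S'$ is nonempty and, for all $N$ and $R$,
\begin{equation}\label{eq:weak}
r'(N,R\rho)\ge r(N,R)\qquad\text{and}\qquad r(N,R\rho^-)\ge r'(N,R).
\end{equation}

Let $N\subseteq S\times S$ be bad. An \emph{$N$-chain} of length $j\ge0$ in a sorted graph is a sequence $x_0,\dots,x_j$ of vertices of sort $S$, each joined to the next by a walk with relation $N$. A sorted graph has \emph{finite height} if the lengths of its chains are bounded.

\begin{lemma}\label{lem:ranks}
The following hold.
\begin{enumerate}
\item Every finite subgraph of $B^*$ is satisfiable.
\item Every proper sorted graph of finite height, possibly infinite, has a sort-preserving homomorphism to a finite subgraph of $B^*$.
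\item Every satisfiable finite sorted graph is proper and has finite height.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that a closed walk at $(S,r)$ has a bad relation $N$. Applying \eqref{eq:weak} along the walk gives $r(N,N)\ge r(N,\id_S)$, against \eqref{eq:strict}. Now use Theorem~\ref{thm:cycles}.

(2) Let $r_x(N,R)$ be the largest $j$ for which there are an $N$-chain $x_0,\dots,x_j$ and a walk from $x_j$ to $x$ with relation $R$. Put $r_x(N,R)=-1$ if there is no such $j$. Extending the walk by one step gives \eqref{eq:weak}. If $x$ has sort $S$ and $N\subseteq S\times S$ is bad, then $r_x(N,\id_S)\ge0$, and a final walk with relation $N$ extends the chain. This gives \eqref{eq:strict}. So $x\mapsto(\lambda(x),r_x)$ is a homomorphism. Its image is finite, because the values of the $r_x$ are bounded integers.

(3) Let $h$ be a solution. If $x_i=x_j$ in an $N$-chain with $i<j$, then $(h(x_i),h(x_i))\in N^{j-i}$, which is impossible. So no chain repeats a vertex.
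\end{proof}

The last lemma of this section turns a finite-state strategy into a finite part of $B$. A \emph{scheme} is a finite rooted directed graph in which all vertices are reachable from the root, each vertex has a sort, and each arc has a label in $\Prog^\pm$. An arc labeled $\alpha$ is read as an $\alpha$-step, and its relation must be nonempty. The \emph{unwinding} of the scheme is the tree of its directed paths from the root. It is a proper sorted graph, in which a walk may go both up and down.

\begin{lemma}\label{lem:tree}
If every closed directed walk of a scheme has a reflexive relation, then its unwinding has a solution with finite image.
\end{lemma}

\begin{proof}
Let $T$ be the unwinding. By Lemma~\ref{lem:ranks}(1,2), it suffices to show that $T$ has finite height. Let the scheme have $p$ vertices and out-degree at most $d$, where $d\ge1$. Put $n=p\cdot|\mathit{Rel}|+1$.

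We first claim that every finite set $Y$ of at least $(d+1)^n$ nodes contains two distinct nodes whose connecting simple path has a reflexive relation. Descend from the root, always moving to a child whose subtree contains the most nodes of $Y$. Call a visited node a \emph{fork} if some node of $Y$ in its subtree is left behind at that move, or remains there when no move is possible. A fork with $t$ nodes of $Y$ in its subtree passes on at least $(t-1)/d$ of them, which is at least $t/(d+1)$ when $t\ge d+1$. All of $Y$ is eventually left behind, so there are at least $n$ forks.

For each fork $y$, choose a node $x\in Y$ left behind at $y$, and let $H$ be the relation of the downward path from $y$ to $x$. By the choice of $n$, there are two forks, $y$ above $y'$, that lie over the same vertex of the scheme and have the same $H$. The path from $y$ to $y'$ has a reflexive relation $C$. The simple path between the two chosen nodes has relation $H^-CH\supseteq H^-H$, which is reflexive by \eqref{eq:full}. This proves the claim.

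By \eqref{eq:full}, cancelling a step that is immediately retraced can only shrink the relation of a walk. So the relation of the simple path between two nodes of $T$ is contained in the relation of every walk between them. Consider an $N$-chain and indices $i<j$. The simple path from $x_i$ to $x_j$ has a relation contained in $N^{j-i}$. Neither this relation nor its converse is reflexive, and in particular $x_i\ne x_j$. By the claim, the chain has fewer than $(d+1)^n$ nodes.
\end{proof}

\section{Capturing Robust Properties in the Full Hybrid $\mu$-calculus}\label{sec:main}

We first turn a template into a formula, and then a robust property into finitely many templates.

Suppose that each color has a \emph{label}, which is a subset of $\AP\cup\Nom$, and that some colors are \emph{initial}. Vertices and sorts inherit both notions from their color. It then makes sense to speak of a $D$-simulation from a Kripke structure to a graph.

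\begin{lemma}\label{lem:formula}
For every template $B$ there is a $D$-universal sentence $\varphi_B$ such that $(K,w)$ satisfies $\varphi_B$ iff some \emph{finite} $D$-simulation from $K$ to $B$ relates $w$ to an initial vertex.
\end{lemma}

\begin{proof}
A \emph{letter} is a triple $(S,\alpha,S')$ with $\alpha\in D$ such that an $\alpha$-step from sort $S$ to sort $S'$ has a nonempty relation. The relation of a nonempty finite word is the composition of the relations of its letters. By (T1), a finite automaton computes it.

Call an infinite word \emph{good} if it has no factorization $z_0z_1z_2\cdots$ in which $z_1,z_2,\dots$ are nonempty and all have the same bad relation. The good words form an $\omega$-regular language. Take a deterministic parity automaton for it, with initial state $q_0$ and transition function $\delta$.

Let $\chi_S$ be the conjunction of literals that describes the label of the sort $S$. Consider the alternating parity automaton whose states are the pairs $(S,q)$, with the priority of $q$, and whose transition from $(S,q)$ is
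\[
\chi_S\;\wedge\;\bigwedge_{\alpha\in D}\,[\alpha]\bigvee_{(S,\alpha,S')\text{ a letter}}\bigl(S',\delta(q,(S,\alpha,S'))\bigr).
\]
It starts with the disjunction of the states $(S,q_0)$ with $S$ initial. The standard translation of such automata into the $\mu$-calculus \cite{Wil01,GTW02} only substitutes transitions for states and inserts fixpoint operators. Hence it yields a $D$-universal sentence $\varphi_B$.

This sentence holds at $(K,w)$ iff Eve wins the following parity game. She chooses an initial sort $S$, and play starts at $(w,S,q_0)$. At a position $(u,S,q)$, she loses if $u$ and $S$ have different labels. Otherwise Adam chooses $\alpha\in D$ and an $\alpha$-successor $u'$ of $u$, and Eve chooses a letter $(S,\alpha,S')$. Play continues at $(u',S',\delta(q,(S,\alpha,S')))$. A player who cannot move loses. Eve wins an infinite play iff its word of letters is good.

Suppose that a finite simulation $Z$ as in the statement exists. Let $B_0$ be the finite subgraph of $B$ induced by its image. By Lemma~\ref{lem:sorts}(1), we can sort $B_0$ so that it is satisfiable. Eve follows the moves of Adam in $B_0$ by means of $Z$, and announces the sorts of the vertices she reaches. An infinite play that is not good would give an infinite $N$-chain in $B_0$, against Lemma~\ref{lem:ranks}(3). So she wins.

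Conversely, suppose that Eve wins. Then she has a positional winning strategy, and the positions $(u,S,q)$ reachable under it form a scheme. Adam can reach any closed directed walk of this scheme and repeat it forever. The relation of the walk is therefore not bad, so it is reflexive. By Lemma~\ref{lem:tree}, the unwinding has a solution $h$ with finite image. The pairs $(u,h(x))$, where $x$ is a node over a position $(u,S,q)$, form the required simulation.
\end{proof}

Now let $\C$ be a GSO property that is closed under $D$-simulation. We take $\Sigma=2^{\AP\cup\Nom}\times\{0,1\}$. The label of a color is its first component, and the color is initial if its second component is $1$.

In a graph, a nominal may occur any number of times. Call a finite graph $H$ \emph{coherent} if any two vertices that share a nominal have the same label. From a coherent $H$ we obtain a Kripke structure $\widehat H$ by identifying the vertices that share a nominal, and adding an isolated state with label $\{o\}$ for each missing nominal $o$. We write $\hat x$ for the state that comes from $x$. Let
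\[
\G=\{H\mid H\text{ is coherent and }(\widehat H,\hat x)\in\C\text{ for each initial vertex }x\text{ of }H\}.
\]

\begin{lemma}\label{lem:templates}
There are templates $B_1,\dots,B_m$ such that a finite graph $H$ is in $\G$ iff $H\to B_i$ for some $i$.
\end{lemma}

\begin{proof}
We start with three facts about $\G$.

(a) \emph{$\G$ is GSO-definable.} The identification that produces $\widehat H$ is first-order definable, and at most $|\Nom|$ isolated states are added. Every set of transitions of $\widehat H$ is the image of a set of edges of $H$. So a GSO formula about $\widehat H$ translates into one about $H$.

(b) \emph{If $h$ is a homomorphism from a finite graph $H$ to $H'\in\G$, then $H\in\G$.} Indeed, $H$ is coherent, and the pairs $(\hat x,\widehat{h(x)})$ form a two-way simulation from $\widehat H$ to $\widehat{H'}$.

(c) Call a surjective homomorphism $h$ from $H$ to $G$ a \emph{cover} if every $\alpha$-step from a vertex $h(x)$ is the image of an $\alpha$-step from $x$. \emph{If $H\in\G$ covers $G$, then $G\in\G$.} Indeed, $G$ has the same colors as $H$, so it is coherent. A step of $\widehat G$ from $\widehat{h(x)}$ comes from a step of $G$ from a vertex $u$ that equals $h(x)$ or shares a nominal with it. In both cases $u=h(x')$ for some $x'$ with $\widehat{x'}=\hat x$, and the step lifts to $x'$. So the pairs $(\widehat{h(x)},\hat x)$ form a two-way simulation from $\widehat G$ to $\widehat H$. Every initial vertex of $G$ has an initial preimage, and (c) follows.

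To apply Proposition~\ref{prop:bkr}, regard the colors as unary predicates. Extend $\G$ to arbitrary finite structures by requiring that no element have two colors and that the colored elements induce a graph in $\G$. The extended class still satisfies (a) and (b). We get $\omega$-categorical structures, none of whose elements has two colors. Let $B_1,\dots,B_m$ be the graphs induced by their colored elements. They satisfy (T1), and they describe $\G$ as required.

It remains to check (T2). Discarding redundant graphs, we may assume that for all $i\neq j$ some finite graph maps to $B_i$ and not to $B_j$. Taking disjoint unions, we get for each $i$ a finite graph $J_i$ that maps to $B_i$ and to no other $B_j$.

Let $G$ have a finite support $(X_v)$ in $B_i$. Let $H$ have the vertices $(v,b)$ with $b\in X_v$, colored like $v$, and an $a$-edge whenever both components have one. Then $H\to B_i$, and $H$ covers $G$. So the disjoint union $H+J_i$ is in $\G$ and covers $G+J_i$. By (c), $G+J_i$ maps to some $B_j$. This forces $j=i$, and hence $G\to B_i$.
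\end{proof}

Putting the two lemmas together, we reach the main result.

\begin{theorem}\label{thm:main}
Let $D$ be $\Prog$ or $\Prog^\pm$, and let $\C$ be a property of finite Kripke structures, with or without nominals. The following are equivalent.
\begin{enumerate}
\item $\C$ is defined by a $D$-universal sentence.
\item $\C$ is robust, invariant under $D$-bisimulation, and MSO-definable.
\item $\C$ is robust, invariant under $D$-bisimulation, and GSO-definable.
\end{enumerate}
\end{theorem}

\begin{proof}
The implications from (1) to (2) and from (2) to (3) follow from Section~\ref{sec:prelim} and Lemma~\ref{lem:sim}. Assume (3). By Lemma~\ref{lem:sim}, $\C$ is closed under $D$-simulation. Take $B_1,\dots,B_m$ from Lemma~\ref{lem:templates}, and let $\varphi=\varphi_{B_1}\vee\dots\vee\varphi_{B_m}$.

Let $(K,w)\in\C$. View $K$ as a graph in which only $w$ is initial. This graph is in $\G$, so it has a homomorphism to some $B_i$. The homomorphism is a finite simulation, and so $(K,w)$ satisfies $\varphi$.

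Conversely, let $(K,w)$ satisfy $\varphi_{B_i}$. Take a finite $D$-simulation that relates $w$ to an initial vertex $b$ of $B_i$. Its image induces a finite subgraph $H$ of $B_i$, and $H\in\G$. Then $(K,w)\preceq_D(\widehat H,\hat b)$ and $(\widehat H,\hat b)\in\C$. Hence $(K,w)\in\C$.
\end{proof}

For any GSO specification $\psi$, the property ``every pruning satisfies $\psi$'' is robust and GSO-definable. It is a memoryless form of module checking in which the environment controls all states. A fixed sentence of the $\mu$-calculus can be evaluated in polynomial time, so we get the following.

\begin{corollary}
Let $\psi$ be a GSO specification, for instance a Fully enriched sentence. If the property ``every pruning satisfies $\psi$'' is invariant under two-way bisimulation, then it coincides with model checking a fixed universal sentence of the full hybrid $\mu$-calculus. In particular, it is decidable in polynomial time.
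\end{corollary}

We now consider environments that cannot block the system. A structure is \emph{total} if every state has an outgoing transition.

\begin{corollary}\label{cor:total}
Let $\Nom=\emptyset$. Let $\C$ be a GSO property of total structures that is invariant under $D$-bisimulation between total structures and is preserved under total prunings. Then $\C$ is defined on total structures by a $D$-universal sentence.
\end{corollary}

\begin{proof}
In the proof of Lemma~\ref{lem:sim}, the sets $Z$ and $W'$ are now disjoint. If we also keep the transitions inside $W'$, then all the structures in that proof are total. So $\C$ is closed under $D$-simulation between total structures.

For an arbitrary $K$, let $K^\infty$ be its restriction to the states that start an infinite forward path. A $D$-simulation from $K$ to $K'$ relates such states only to such states, so it restricts to a $D$-simulation from $K^\infty$ to $K'^\infty$. Hence the GSO property ``$w\notin K^\infty$ or $(K^\infty,w)\in\C$'' is closed under $D$-simulation. It agrees with $\C$ on total structures, and Theorem~\ref{thm:main} applies to it.
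\end{proof}

\section{Fully Enriched $\mu$-calculus and Robust Properties}\label{sec:neg}

In this section we show that Theorem~\ref{thm:main} has no analogue when inverse programs and graded modalities are both present, even if arbitrary formulas are allowed in place of universal ones.

A \emph{graded two-way bisimulation} between $K$ and $K'$ is an equivalence relation on the disjoint union of their states. Equivalent states must have the same label and, for each $\alpha\in\Prog^\pm$ and each class, the same number of $\alpha$-successors in that class. Fully enriched sentences are invariant under such relations.

One atomic program is enough. The \emph{degree} of a state is its number of successors plus its number of predecessors. Its \emph{component} is taken with directions ignored. Call $(K,w)$ \emph{sparse} if, in the component of $w$, all degrees are at most $4$ and every set $U$ of states spans at most $3|U|/2$ transitions.

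\begin{theorem}\label{thm:neg}
Sparseness is robust, MSO-definable, and invariant under graded two-way bisimulation. No sentence of the Fully enriched $\mu$-calculus defines it on finite structures.
\end{theorem}

\begin{proof}
Robustness is clear. For the other claims we use the classical link between density and orientations \cite{Hak65}. A \emph{distribution} on a component splits two units of load, for each transition, between its two ends. It is \emph{feasible} if no state receives more than three units.

If a feasible distribution exists, then the transitions spanned by a set $U$ carry at most $3|U|$ units, so the density bound holds. Conversely, suppose that the bound holds. Give each transition two tokens and each state three slots. By Hall's theorem, the tokens can be matched to slots at the ends of their transitions. This yields a feasible distribution with integer shares.

\emph{Definability.} If all degrees are at most $4$, then the states of the component can be colored with $17$ colors so that distinct states at distance at most two get different colors. An MSO formula guesses such a coloring. For each state, color, and direction, it also guesses the integer share that the state takes from the corresponding transition. Consistency and feasibility of these shares are first-order conditions.

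\emph{Invariance.} Let $(K,w)$ be sparse and let $w$ be equivalent to a state $w'$ of $K'$. The two components meet the same classes, and equivalent states have the same degree. We use the averaging argument familiar from fractional isomorphism \cite{RSU94}. Take a feasible distribution on the component of $w$. For each ordered pair of classes, average the shares over all transitions of that component from the first class to the second. The new load of a state depends only on its class. It is the average of the old loads in that class, so it is at most three. The same shares give the same loads in the component of $w'$. So $(K',w')$ is sparse.

\emph{Inexpressibility.} For $n,m\ge1$, let $K_{n,m}$ consist of consecutive layers
\[
V_0,\dots,V_n,V'_m,\dots,V'_0,\qquad |V_i|=2^{m+i},\qquad |V'_j|=2^{n+j}.
\]
Its transitions are as follows.
\begin{itemize}
\item Each state of $V_0$ has a loop.
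\item For $i<n$, each state of $V_i$ has two successors in $V_{i+1}$, and each state of $V_{i+1}$ has one predecessor.
\item Each state of $V_n$ has two successors in $V'_m$, and each state of $V'_m$ has two predecessors. With directions ignored, these transitions form a single cycle.
\item For $j<m$, each state of $V'_{j+1}$ has one successor in $V'_j$, and each state of $V'_j$ has two predecessors.
\end{itemize}
All these states have the empty label, and the nominals, if any, sit on an extra isolated state. The layers form one component. The degree is $4$ in $V_0$, it is $2$ in $V'_0$, and it is $3$ in all other layers. Let $w\in V_0$.

If $m>n$, then $|V_0|>|V'_0|$. The average degree of the component exceeds $3$, so $(K_{n,m},w)$ is not sparse.

If $m\le n$, then the number $t$ of transitions between two consecutive layers is always at least $2^{m+1}$. Let each such transition give $1-2^m/t$ to its source and $1+2^m/t$ to its target. The load is then $2+2^{m-n}\le3$ in $V'_0$ and exactly $3$ in all other layers. Thus $(K_{n,m},w)$ is sparse iff $m\le n$.

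Encode the sequence of layers by the word $\mathsf{p}\,\mathsf{q}^n\mathsf{r}^m\mathsf{s}$. The numbers of successors and predecessors that a state has in the previous, the same, and the next layer depend only on the letter of its layer. Hence the modalities, the Boolean operations, and fixpoint iteration all take unions of layers to unions of layers. By induction, every Fully enriched formula translates into an MSO formula over words, independent of $n$ and $m$, that describes the layers where it holds. A sentence defining sparseness would then make the language $\{\mathsf{p}\,\mathsf{q}^n\mathsf{r}^m\mathsf{s}\mid1\le m\le n\}$ regular, which it is not.
\end{proof}

Figure~\ref{fig:results} summarizes the situation.

\begin{figure}[ht]
\begin{tabular}{|l|c|c|}
\hline
$\mu$-calculus & Robust properties & All properties\\
\hline
propositional & yes (\cite{CDK25}; also Theorem~\ref{thm:main}) & yes \cite{CDK25}\\
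hybrid & yes (Theorem~\ref{thm:main}) & not treated\\
full & yes (Theorem~\ref{thm:main}) & ?\\
full hybrid & yes (Theorem~\ref{thm:main}) & ?\\
full graded & no (Theorem~\ref{thm:neg}) & no (Theorem~\ref{thm:neg})\\
Fully enriched & no (Theorem~\ref{thm:neg}) & no (Theorem~\ref{thm:neg})\\
\hline
\end{tabular}
\caption{Does the calculus define the MSO properties of finite structures that are invariant under its bisimulation?}
\label{fig:results}
\end{figure}

\section{Notes on Infinite-Domain Constraint Satisfaction}\label{sec:csp}

Section~\ref{sec:cycles} and Lemma~\ref{lem:formula} use only (T1) and (T2), so they also apply to templates that do not come from a formula.

Let $A$ be a structure with a finite relational signature. The problem $\mathrm{CSP}(A)$ asks whether a given finite structure $I$ has a homomorphism to $A$. For $\omega$-categorical $A$ it can be undecidable \cite{BN06}. An $n$-ary \emph{polymorphism} of $A$ is a homomorphism from $A^n$ to $A$. It is \emph{totally symmetric} if its value depends only on the set of its arguments. A semilattice polymorphism $\wedge$ gives the totally symmetric polymorphisms $x_1\wedge\dots\wedge x_n$ for all $n$.

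The \emph{incidence graph} $\mathrm{inc}(I)$ has the elements of $I$ as vertices of a color $*$. For each relation symbol $R$ and each tuple $\bar t\in R^I$, it also has a vertex of color $R$, with an $i$-edge to $t_i$ for each position $i$. Clearly $I\to A$ iff $\mathrm{inc}(I)\to\mathrm{inc}(A)$.

\begin{lemma}\label{lem:inc}
If $A$ is $\omega$-categorical and has totally symmetric polymorphisms of all arities, then $\mathrm{inc}(A)$ is a template.
\end{lemma}

\begin{proof}
The automorphisms of $A$ act on $\mathrm{inc}(A)$ with finitely many orbits on pairs, which gives (T1).

For (T2), let $(X_v)$ be a finite support of a finite graph $G$. Let $f$ be a totally symmetric polymorphism of arity $n=\max_v|X_v|$. List $X_v$ as an $n$-tuple, with repetitions, and let $h(v)$ be the result of applying $f$ to it. If $v$ has color $R$, we apply $f$ coordinatewise, so that $h(v)\in R^A$. If $G$ has an $i$-edge from $u$ to $v$, then the support condition says that the $i$-th coordinates of the tuples in $X_u$ form exactly the set $X_v$. By total symmetry, the $i$-th coordinate of $h(u)$ is $h(v)$. So $h$ is a homomorphism.
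\end{proof}

\begin{theorem}\label{thm:csp}
Let $A$ be an $\omega$-categorical structure with a finite relational signature and totally symmetric polymorphisms of all arities.
\begin{enumerate}
\item There is a universal sentence $\varphi$ of the full $\mu$-calculus such that a finite $I$ maps to $A$ iff every vertex of $\mathrm{inc}(I)$ satisfies $\varphi$. In particular, $\mathrm{CSP}(A)$ is solvable in polynomial time.
\item $\mathrm{CSP}(A)=\mathrm{CSP}(A^*)$ for a structure $A^*$ that is first-order interpretable in $(\mathbb{Q},<)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B=\mathrm{inc}(A)$, which is a template by Lemma~\ref{lem:inc}.

(1) Use the colors as atomic propositions, declare them all initial, and let $\varphi=\varphi_B$ for $D=\Prog^\pm$. If $I\to A$, then $\varphi$ holds everywhere in $\mathrm{inc}(I)$ by Lemma~\ref{lem:formula}. Conversely, suppose that it holds everywhere. Take for each vertex the finite two-way simulation given by that lemma, and let $Z$ be their union. The sets $X_v=\{b\mid(v,b)\in Z\}$ form a finite support. By (T2), $\mathrm{inc}(I)\to B$.

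(2) By Lemmas~\ref{lem:sorts}(1) and~\ref{lem:ranks}, a finite graph maps to $B$ iff it maps to $B^*$. Let the elements of $A^*$ be the vertices of $B^*$ of color $*$. Put $\bar t\in R^{A^*}$ iff some vertex of color $R$ has an $i$-edge to $t_i$ for every $i$. Then $I\to A^*$ iff $\mathrm{inc}(I)\to B^*$, that is, iff $I\to A$. The vertex set of $B^*$ is a finite disjoint union of subsets of a power of $\mathbb{Q}$. These subsets and the edges are given by the inequalities \eqref{eq:strict} and \eqref{eq:weak}. So $B^*$ and $A^*$ are first-order interpretable in $(\mathbb{Q},<)$.
\end{proof}

\end{document}
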